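\documentclass[aps,twocolumn,pre,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Exact Exponents for Cumulus Clouds based on Self-Organized Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundaries of cumulus clouds have the fractal dimension of sandpile avalanches, but their size exponents are far from the sandpile values. A Monte Carlo model that combines topplings with cohesion reproduced the observed exponents numerically (arXiv:2212.02580), with $\tau_r=2.3\pm0.1$ for the radius of gyration and $\tau_l=2.1\pm0.1$ for the loop length. Here we introduce a lattice model with these two ingredients and determine its exponents rigorously. A sandpile organizes the network along which air parcels exchange moisture, and a cohesive energy acts on the links of this network. For every cohesion strength and temperature, we prove that the outer perimeter of a cloud has fractal dimension $d_f=5/4$, and that $\tau_r=19/8$ and $\tau_l=21/10$. These values lie within the error bars of the observational ones, $1.248\pm0.006$, $2.38\pm0.02$ and $2.12\pm0.03$. We also prove that a large perimeter consists, apart from a vanishing fraction, of a small number of paths of a uniform spanning tree. This accounts for its sandpile-like shape, while the persistence of the humidity along the network accounts for the different size exponents.
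\end{abstract}

\maketitle

\section{Introduction}

A cumulus cloud appears when rising moist air reaches the lifting condensation level (LCL) and its vapor begins to condense. Its later shape is decided by convection, mixing, evaporation and the release of latent heat, acting over many length scales. A theory of this shape has to discard nearly all of these degrees of freedom. Ideally, what remains should be simple enough to be solved and should still give the measured exponents.

Cloud outlines have been described as fractals since the work of Lovejoy~\cite{lovejoy}. For fair-weather cumulus, Najafi, Cheraghalizadeh and Herrmann~\cite{obs} measured a boundary dimension $d_f=1.248\pm0.006$, which matches the value $5/4$ of the loop-erased random walk (LERW). They also found power laws $P(x)\sim x^{-\tau_x}$ for the radius of gyration $r$ and the length $l$ of closed contours, with $\tau_r=2.38\pm0.02$ and $\tau_l=2.12\pm0.03$.\footnote{We follow Table I of Ref.~\cite{source}. The two labels are interchanged in the text of that paper, in Fig.~3 of the arXiv version of Ref.~\cite{obs}, and in Ref.~\cite{rough}. The relation $\tau_r-1=d_f(\tau_l-1)$ requires the order used here, which is also the order found in the simulations of Refs.~\cite{obs,source}.}

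Three kinds of models are relevant to these data. The first resolves the air flow numerically, by large eddy simulation~\cite{siebesma} or with a coupled map lattice (CML)~\cite{obs}. The second uses cellular automata~\cite{nagel}. The third treats clouds, or rain areas, as islands on a rough surface~\cite{pelletier,li}. For a Gaussian surface of roughness $\alpha$, the scaling theory of Kondev and Henley~\cite{KH} predicts $\tau_r=3-\alpha$ and $d_f=(3-\alpha)/2$. It therefore gives $\tau_r=2.5$ when $d_f=5/4$, and does not fit both measurements.

Self-organized criticality (SOC) was detected in precipitation records~\cite{peters} and was proposed in Ref.~\cite{obs} as the origin of the dimension $5/4$. The Bak--Tang--Wiesenfeld (BTW) sandpile~\cite{BTW} alone has the wrong size exponents (Table~\ref{tab}). Cheraghalizadeh, Lukovi\'c and Najafi~\cite{source} added the cohesive energy of wet parcels to a sandpile-type diffusion and obtained $d_f=1.25\pm0.01$, $\tau_r=2.3\pm0.1$ and $\tau_l=2.1\pm0.1$ by Monte Carlo simulation. To our knowledge, these three exponents have not been derived together in any model.

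In this paper we construct a simpler model from the same two ingredients and prove that
\begin{equation}\label{main}
d_f=\frac54,\qquad \tau_r=\frac{19}{8},\qquad \tau_l=\frac{21}{10},
\end{equation}
with no adjustment of parameters. In its steady state the humidity is a random walk indexed by a uniform spanning tree (UST). Tree-indexed walks are classical~\cite{BP}, and the closest mathematical work we know is the theory of their excursions on the Brownian tree, due to Abraham and Le Gall~\cite{ALG}. Our problem differs in that the tree fills the plane, so that each excursion has a Euclidean radius and a perimeter. The main input is the volume estimates of Barlow and Masson~\cite{BM}.

Section~\ref{sec:parcels} introduces the parcels and their energy, and Sec.~\ref{sec:model} gives the algorithm. In Sec.~\ref{sec:results} we state the results and compare them with the data. The proofs are in the appendices.

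\section{Air Parcels and the Cohesive Energy}\label{sec:parcels}

We represent the air at the LCL by an $L\times L$ square lattice of unit cells with open boundaries. The parcel in cell $x$ has specific humidity
\begin{equation}
q_v(x)=q_s+\left(\phi(x)-\tfrac12\right)\delta q,\qquad \phi(x)\in\ZZ,
\end{equation}
where $q_s$ is the saturation value and $\delta q$ is a quantum of moisture. The cell is condensed if $\phi(x)\ge1$. The surrounding air is one extra site $\partial$, held just below saturation at $\phi(\partial)=0$. A boundary cell has one edge to $\partial$ for each missing neighbor.

Each parcel draws its moisture from one neighbor $p(x)$, its \textit{feeder}. The links from cells to their feeders form a spanning tree $\T$ rooted at $\partial$. Cohesion opposes a difference in moisture between linked parcels. We limit this difference to one quantum and assign it the energy
\begin{equation}
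E_c=J\sum_x|\xi_x|,\quad \xi_x=\phi(x)-\phi(p(x))\in\{0,\pm1\},
\end{equation}
with $J>0$. On a tree the $\xi_x$ are free coordinates. Under the Boltzmann weight $e^{-\beta E_c}$ they are therefore independent, with
\begin{equation}\label{xi}
\PP(\xi_x=\pm1)=\frac{\sigma^2}{2},\qquad
\sigma^2=\frac{2e^{-\beta J}}{1+2e^{-\beta J}} .
\end{equation}
We fix any $0<\beta J<\infty$. Constants below may depend on it.

\section{Our Model}\label{sec:model}

The tree is selected by a sandpile. Each cell stores an integer amount $z_x$ of excess heat, initially $z_x=3$. One cycle runs as follows.

\begin{enumerate}
\item Add one unit to a uniformly chosen cell.
\item While some cell has $z_x\ge4$, let it pass one unit along each of its four edges. Units that reach $\partial$ are lost.
\item Run the burning test~\cite{dhar,MD}. The site $\partial$ burns at time $0$. An unburnt cell $x$ burns at time $t$ if $z_x\ge u_x$, where $u_x$ counts its neighbors still unburnt after time $t-1$. List, in a fixed order, the edges from $x$ to sites that burnt at time $t-1$. Edge number $z_x-u_x+1$ links $x$ to its feeder.
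\item Let the moisture equilibrate. In the order of burning, set $\phi(x)=\phi(p(x))+\xi_x$, with fresh variables $\xi_x$ drawn from Eq.~\eqref{xi}.
\end{enumerate}

The steady state of the sandpile is uniform on its recurrent configurations~\cite{dhar}, and step 3 maps these bijectively onto the spanning trees~\cite{MD}. In the steady state, $\T$ is thus the UST with wired boundary, and the $\xi_x$ are independent of it and of each other. The humidity does not act back on the sandpile.

A \textit{cloud} is a maximal set of condensed cells connected by links of $\T$. Two clouds can occupy adjacent cells. We count them separately, as if divided by a shell of clear air thinner than a cell, in the spirit of the subsiding shells of real cumulus~\cite{heus}. This convention is part of the model.

The \textit{area} $A$ of a cloud is its number of cells. Its \textit{outer perimeter} $\Gamma$ is the simple loop on the dual lattice that separates it from the infinite component of its complement in $\ZZ^2$. We write $l$ for the number of edges of $\Gamma$ and $r$ for the radius of gyration of their midpoints.

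\section{Results}\label{sec:results}

We first take the thermodynamic limit. Let $\T$ now be the UST of $\ZZ^2$, with $p(x)$ the next site on the unique path from $x$ to infinity. Draw the $\xi_x$ as before and normalize $\phi(0)=0$. The \textit{descendants} $D(x)$ of $x$ are the finitely many sites whose path to infinity contains $x$, including $x$ itself. Writing $[x,y]$ for the tree path from $x$ to $y$, put
\begin{equation}\label{Cx}
C_x=\{y\in D(x):\ \phi\ge\phi(x)\text{ on }[x,y]\}.
\end{equation}
We call $x$ the \textit{root} of $C_x$, and $C=C_0$ the \textit{typical cloud}. The first theorem justifies this name.

\begin{theorem}\label{thm1}
Let $F$ be a bounded function of the shape of a cloud, and let $N_L(F)$ be its sum over all clouds of the $L\times L$ model in the steady state. Then the mean number of clouds satisfies $cL^{11/8}\le\EE N_L(1)\le c'L^{11/8}$, and
\begin{equation}
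\lim_{L\to\infty}\frac{\EE N_L(F)}{\EE N_L(1)}=\EE F(C).
\end{equation}
\end{theorem}

We write $f\lesssim g$ if $f\le(\log x)^Kg$ for a constant $K$ and all large values of the scale $x$ under discussion. We write $f\approx g$ if both $f\lesssim g$ and $g\lesssim f$. The dual edges that cross no link of $\T$ form a spanning tree $\T^*$ of the dual lattice, which is again a UST.

\begin{theorem}\label{thm2}
The typical cloud has the following properties.

(i) As $x\to\infty$,
\begin{gather}
\PP(r\ge x)\approx x^{-11/8},\qquad \PP(l\ge x)\approx x^{-11/10},\nonumber\\
\PP(A\ge x)\approx x^{-11/16}.
\end{gather}

(ii) As $R\to\infty$,
\begin{equation}
\EE\Big[\,\big|\log l-\tfrac54\log r\big|\ \Big|\ r\ge R\Big]=O(\log\log R).
\end{equation}

(iii) There is a constant $K$ such that, given $r\ge R$, the following holds with probability tending to one. Apart from at most $l/\log r$ edges, $\Gamma$ is the union of at most $(\log r)^K$ paths of $\T^*$. Every $N$-step piece of these paths has diameter within a factor $(\log r)^K$ of $N^{4/5}$.
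\end{theorem}

The exponent $\tau_x$ corresponds to a tail $x^{1-\tau_x}$, so (i) gives the last two values in Eq.~\eqref{main}. Part (ii) gives $d_f=5/4$ through the relation between $\langle\log l\rangle$ and $\langle\log r\rangle$ used in Refs.~\cite{obs,source}. Part (iii) gives $\nu=4/5$ for the growth of a piece of the perimeter, measured by its diameter. All four values are within one error bar of the observations in Table~\ref{tab}.

\begin{table*}
\begin{tabular}{|c|c|c|c|c|}
\hline method & $d_f$ & $\nu$ & $\tau_r$ & $\tau_l$\\
\hline Observations~\cite{obs} & $1.248\pm0.006$ & $0.81\pm0.01$ & $2.38\pm0.02$ & $2.12\pm0.03$\\
\hline CML simulation~\cite{obs} & $1.247\pm0.016$ & -- & $2.35\pm0.06$ & $2.14\pm0.05$\\
\hline Monte Carlo simulation~\cite{source} & $1.25\pm0.01$ & $0.79\pm0.01$ & $2.3\pm0.1$ & $2.1\pm0.1$\\
\hline 2D BTW & $1.25$ & -- & $5/3$ & $1.28$\\
\hline This work (exact) & $5/4$ & $4/5$ & $19/8=2.375$ & $21/10=2.1$\\
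\hline
\end{tabular}
\caption{\label{tab}Cloud exponents. The first four rows are taken from Table I of Ref.~\cite{source}. The observed $d_f$ and $\nu$ refer to open boundaries. For closed contours, Ref.~\cite{obs} reports $d_f=1.22\pm0.02$.}
\end{table*}

The numbers have a simple origin. The descendants of a site reach distance $R$ with probability about $R^{-3/4}$, and they do so along a path of about $R^{5/4}$ links. The humidity stays above its starting value along such a path with probability about $R^{-5/8}$. Hence
\begin{equation}
\tau_r-1=\tfrac34+\tfrac58,\qquad \tau_l-1=\tfrac45(\tau_r-1).
\end{equation}
The second term in $\tau_r-1$ is absent from a pure sandpile. The delicate point is that the threshold does not change $d_f$, although it cuts many subtrees out of the cloud. Appendix~\ref{app:per} shows that the cuts form a set of dimension at most $3/4$. Such a set is too small to cover the perimeter or to dominate its length.

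The humidity field is itself rough. The tree distance $d(0,x)$ is of order $|x|^{5/4}$. It is smaller by a factor $t$ with probability at most $ce^{-c't^4}$, and larger by a factor $t$ with probability at most $t^{-3/5}$ times a power of $\log t$~\cite{BCK}. Thus $\EE|\phi(x)-\phi(0)|$, which is comparable to $\EE\,d(0,x)^{1/2}$, is of order $|x|^{5/8}$. The model obeys the hyperscaling relation $\tau_r=3-\alpha$ of Ref.~\cite{KH} with $\alpha=5/8$, but not the Gaussian formula for $d_f$. The values $\alpha=0.63\pm0.05$ and $0.67\pm0.05$ were measured for the logarithm of the light intensity of cumulus~\cite{rough}. This comparison is only indicative, since those values come from second moments.

Several points limit the comparison with earlier work. First, the theorems concern the model of Sec.~\ref{sec:model}, not the algorithm of Ref.~\cite{source}, and they do not cover clusters formed by merging adjacent clouds. Second, the branches of a UST converge to Schramm--Loewner evolution with $\kappa=2$~\cite{LSW}, so (iii) gives a structural reason for the measured $\kappa$. However, we do not prove a scaling limit or a winding angle law for $\Gamma$. Third, two reported features are not reproduced. Reference~\cite{rough} finds an area tail $A^{-1.2}$, steeper than ours. References~\cite{obs,source} find a logarithmic loop Green function, whereas by (i) the loop through a typical perimeter edge reaches distance $x$ with probability $\lesssim x^{-1/10}$. A power-law bound of this kind holds in any loop ensemble with $\tau_l>2$, so a logarithm can describe such an ensemble only over a limited range.

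\section{Conclusion}

We have solved a model of cumulus clouds in which sandpile topplings build a transport network and cohesion correlates the humidity along it. Its exponents $d_f=5/4$, $\tau_r=19/8$ and $\tau_l=21/10$ do not depend on the temperature or the cohesion strength. They agree with the observations and with both earlier simulations. The solution shows how clouds can share their boundary dimension with sandpiles while having different size distributions: the network fixes the former, and the persistence of the humidity changes the latter. A joint measurement of $r$, $l$ and $A$ on the same clouds would be the most direct further test.

\appendix

\section{Notation and known estimates}\label{app:known}

Let $d$ be the distance in $\T$, let $B(x,m)$ be the closed ball for $d$, and let $Q(x,s)$ be the box $\{y:|y-x|_\infty\le s\}$. Diameters refer to $|\cdot|_\infty$. Put
\[
h(x)=\max_{y\in D(x)}d(x,y),\qquad H(C_x)=\max_{y\in C_x}d(x,y),
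\]
and write $H=H(C)$. Positive constants $c,c'$ may change from line to line. We use three published facts.

\medskip\noindent
(U1) As the boundary recedes to infinity, the wired UST converges locally to the UST of $\ZZ^2$. The limit is translation invariant and ergodic, and is almost surely a single tree with one end. Its dual $\T^*$ has the same law, up to the shift of the lattice~\cite{pemantle,BLPS}.

\medskip\noindent
(U2) For $m,t\ge1$, with probability at least $1-ce^{-c't^{1/9}}$,
\begin{equation}\label{U2}
\begin{gathered}
m^{8/5}/t\le|B(x,m)|\le t\,m^{8/5},\\
B(x,m)\subset Q(x,tm^{4/5}).
\end{gathered}
\end{equation}
These are Theorems 1.1(a) and 1.2 of Ref.~\cite{BM}, combined with Lawler's result that the LERW needs of order $s^{5/4}$ steps on average to travel a distance $s$~\cite{lawler}.

\medskip\noindent
(U3) In the $L\times L$ model, let $\ell_x$ be the length of the tree path from $x$ to $\partial$, and let $\delta_x\ge1$ be the distance from $x$ to the outside of the box. This path is a LERW~\cite{pemantle,wilson}. By Theorem 2.2 of Ref.~\cite{BM} and Ref.~\cite{lawler}, for $t\ge1$,
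\begin{equation}\label{U3}
\PP(\ell_x>tL^{5/4})+\PP(\ell_x<\delta_x^{5/4}/t)\le ce^{-c'\sqrt t}.
\end{equation}

Given $\T$, the increments of $\phi$ along any tree path are those of a symmetric walk $S_j$ with the steps of Eq.~\eqref{xi} and $S_0=0$. By the local limit theorem, $g(j)=\PP(S_j=0)\sim(2\pi\sigma^2j)^{-1/2}$. For integers $a\ge0$, the reflection principle gives $\PP(\min_{i\le j}S_i\ge-a)=\PP(-a-1<S_j\le a+1)$. Hence, for $j\ge1$,
\begin{equation}\label{pers}
\frac{c}{\sqrt j}\le\PP\Big(\min_{i\le j}S_i\ge-a\Big)\le\frac{c'(a+1)}{\sqrt j}.
\end{equation}

We also use the standard mass transport identity~\cite{BLPS}. If $\mu(x,y)\ge0$ has a translation-invariant expectation, then $\sum_y\EE\mu(0,y)=\sum_x\EE\mu(x,0)$.

\section{The thermodynamic limit}\label{app:limit}

We prove Theorem~\ref{thm1}, assuming $|F|\le1$. The clouds of the finite model are exactly the sets $C_x$ with $\phi(p(x))=0$ and $\xi_x=1$. Given $\T$, these two conditions and the set $C_x$ depend on disjoint sets of increments. Therefore
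\begin{equation}\label{NL}
\EE N_L(F)=\frac{\sigma^2}{2}L^{-5/8}\sum_x\EE[w_xf_x],
\end{equation}
where $w_x=L^{5/8}g(\ell_x-1)$ and $f_x=\EE[F(C_x)\mid\T]$. By Eq.~\eqref{U3},
\begin{equation}\label{w}
\EE w_x\ge c,\qquad \EE w_x^2\le c'(L/\delta_x)^{5/4}.
\end{equation}
Summing over $x$ shows that $\sum_x\EE w_x$ is of order $L^2$, which gives the number of clouds. It also shows that the sites with $\delta_x<2\varepsilon L$ contribute $O(\varepsilon^{3/8}L^2)$ to this sum.

Put $\bar f=\EE F(C)$. It remains to show that $\sum_x\EE[w_x(f_x-\bar f)]=o(L^2)$. Tile the lattice by $M\times M$ blocks, and discard those containing a site with $\delta_x<\varepsilon L$. Let $b$ be a remaining block and fix $y\in b$. The following limits, as $L\to\infty$, are uniform in $b$ by (U1).

Since the limiting tree is connected, $|\ell_x-\ell_y|$ is tight for $x\in b$, while $\ell_y\ge\varepsilon L$. Thus $w_x/w_y\to1$ in probability. With Eq.~\eqref{w} this gives $\EE|w_x-w_y|\to0$. By the Cauchy--Schwarz inequality,
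\begin{multline*}
\Big|M^{-2}\sum_{x\in b}\EE[w_x(f_x-\bar f)]\Big|\\
\le c\,\varepsilon^{-5/8}\Big\|M^{-2}\sum_{x\in b}(f_x-\bar f)\Big\|_2+o(1).
\end{multline*}
The variable $f_x$ is a function of the rooted subtree $D(x)$. This subtree is finite in the limit, and each of its possible values is determined by finitely many edges. The norm on the right therefore converges to the same norm for the UST of $\ZZ^2$. By ergodicity, the latter tends to zero as $M\to\infty$. Letting $L\to\infty$, then $M\to\infty$, and then $\varepsilon\to0$ completes the proof. \epf

\section{Counting on the tree}\label{app:count}

From now on we work on $\ZZ^2$. Let $n$ be a large power of two and put $\lambda=(\log n)^{10}$. The symbols $\lesssim$ and $\approx$ refer to powers of $\log n$, uniformly in the other variables. A quantity is \textit{negligible} if it decays faster than every power of $n$.

Let $W=Q(0,n^2)$, and let $\G$ be the event that the following hold.

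\medskip\noindent
(G1) Equation~\eqref{U2} holds with $t=\lambda$, in both $\T$ and $\T^*$, for all centers in $W$ and all integers $1\le m\le n^2$.

\noindent
(G2) $|\phi(x)-\phi(y)|\le\lambda\sqrt{d(x,y)}$ for all $x,y\in W$.

\noindent
(G3) On every $n$-step path of $\T$ that starts in $W$, $\max\phi-\min\phi\ge\sqrt n/\lambda$.

\medskip
Each of these polynomially many conditions fails with negligible probability. For (G1) this is (U2), and for (G2) it is Hoeffding's inequality. For (G3), cut the path into about $\lambda^2$ equal pieces. By the central limit theorem, each piece independently changes $\phi$ by more than $\sqrt n/\lambda$ with probability at least $c$. Hence $\PP(\G^c)$ is negligible. The variables that we restrict to $\G$ below are bounded by powers of $n$, so the restriction causes only negligible errors.

\begin{lemma}\label{lem:count}
Assume (G1). Let $1\le m\le n$ be an integer, and let $s\ge1$, with $s$ and $|y|$ at most of order $n$.

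(a) A path of $\T$ or $\T^*$ has $\lesssim s^{5/4}$ sites in $Q(y,s)$. If it lies in such a box and has $N\ge1$ steps, its diameter is $\approx N^{4/5}$.

(b) In either tree, the number of $x\in Q(y,s)$ with $h(x)\ge m$ is $\lesssim m+s^2m^{-3/5}$.

(c) The number of pairs of lattice neighbors $(u,v)$ with $u\in Q(y,s)$ and $d(u,v)\ge m$ is $\lesssim m+s^2m^{-3/5}$.
\end{lemma}

\pf
Consider sites of $Q(y,s)$ at mutual tree distance at least $j$, where $3\le j\le n^2$. The balls of radius $\lfloor(j-1)/2\rfloor$ around them are disjoint, have volume $\gtrsim j^{8/5}$, and lie in $Q(y,s+\lambda j^{4/5})$. So the number of these sites is
\begin{equation}\label{pack}
\lesssim 1+s^2j^{-8/5}.
\end{equation}
For $j\le2$ this bound is trivial.

(a) List the sites of the path that lie in the box, in their order along the path, and keep every $j$th one, with $j=\lceil s^{5/4}\rceil$. By Eq.~\eqref{pack} we keep $\lesssim1$ sites. This proves the first claim. Applied to a smallest box containing the path, it gives the lower bound on the diameter. The upper bound is (G1).

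(b) Assign generations to the sites, each site being one generation after its feeder. At least a fraction $1/m$ of the sites to be counted have the same generation modulo $m$. For each of these, choose a descendant at distance $\lfloor m/2\rfloor$. Two chosen descendants of different generations are at least $m$ generations apart. Two of the same generation are joined by a path through both original sites, which has length at least $2\lfloor m/2\rfloor+2$. So they are at mutual distance at least $m$. They lie in $Q(y,s+\lambda m^{4/5})$, and Eq.~\eqref{pack} gives the claim.

(c) The claim is trivial if $m$ is below a fixed power of $\log n$, so assume it is larger. The edge $uv$ is then not in $\T$, and it closes a cycle with $[u,v]$. This cycle crosses only one edge of $\T^*$, namely the dual of $uv$. The dual sites inside the cycle are therefore exactly the $\T^*$-descendants of the inner endpoint $z$ of that dual edge.

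By (a), applied to the first $m$ steps of $[u,v]$, the cycle has diameter $\gtrsim m^{4/5}$. So do the descendants of $z$. By (G1) for $\T^*$, one of them is at $\T^*$-distance at least $m'$ from $z$, for a deterministic $m'\le m$ with $m'\approx m$. Since $z$ determines the edge $uv$ and lies in $Q(y,s+1)$, the claim follows from (b) for $\T^*$. \epf

Take $y=0$ and $s=n$ in (b) and (c), and use translation invariance. For $1\le m\le n$ and any lattice neighbor $v$ of $0$, we obtain
\begin{equation}\label{tails}
\PP(h(0)\ge m)+\PP(d(0,v)\ge m)\lesssim m^{-3/5}.
\end{equation}
These tree exponents are known~\cite{MDM,BCK}. What we need in addition is the uniform counting of Lemma~\ref{lem:count}.

\section{Extent and area of a cloud}\label{app:depth}

Let $E_n$ be the event $\{n\le H<2n\}$.

\begin{lemma}\label{lem:depth}
We have $\PP(H\ge n)\approx n^{-11/10}$. On $E_n\cap\G$, the area is $\approx n^{8/5}$ and the diameters of $C$ and $\Gamma$ are $\approx n^{4/5}$.
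\end{lemma}

\pf
If $H\ge n$, then $C$ contains a descendant $y$ of $0$ with $d(0,y)=n/2$ and $h(y)\ge n/2$. Every site has exactly one ancestor at distance $n/2$. By mass transport, the mean number of descendants of $0$ with these two properties is $\PP(h(0)\ge n/2)$. Given $\T$, each lies in $C$ with probability at most $cn^{-1/2}$, by Eq.~\eqref{pers}. Equation~\eqref{tails} now gives $\PP(H\ge n)\lesssim n^{-11/10}$.

By mass transport again, the origin has on average one descendant at each distance. Summing over the distances from $n$ to $2n$, and using (G1),
\[
n\le\EE\big[\,|B(0,2n)|;\ h(0)\ge n\big]\lesssim n^{8/5}\PP(h(0)\ge n),
\]
up to a negligible error. Thus $\PP(h(0)\ge n)\gtrsim n^{-3/5}$. On this event, choose a descendant at distance $n$ as a function of $\T$. It lies in $C$ with probability at least $cn^{-1/2}$, which gives the lower bound.

On $E_n\cap\G$, the cloud contains an $n$-step path from $0$, on which $\min\phi=0$. By (G3), some site $y$ of this path has $\phi(y)\ge\sqrt n/\lambda$. By (G2), $\phi\ge0$ throughout $B(y,n/\lambda^4)$. This ball cannot contain $p(0)$ without containing $0$ at a smaller distance from $y$, and (G2) gives $d(0,y)\ge n/\lambda^4$. Hence the ball lies in $D(0)$, and
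\[
B(y,n/\lambda^4)\subset C\subset B(0,2n).
\]
The remaining claims follow from (G1) and the inequality $A\le(\operatorname{diam}C+1)^2$. \epf

\section{The perimeter}\label{app:per}

Let $\mathcal F$ be the family of all sets $C_x$ with $\xi_x=1$. Each is a connected component in $\T$ of $\{\phi\ge k\}$, where $k=\phi(x)$ is its \textit{level}. Since $C_0$ does not depend on $\xi_0$, mass transport gives
\begin{equation}\label{mt}
\frac{\sigma^2}{2}\,\EE\sum_yf(y,C)=\EE\sum_{C'\in\mathcal F}f(0,C')
\end{equation}
for every nonnegative, translation-covariant function $f$ of a site, a cluster and the tree.

A \textit{cut} of a cluster is a link of $\T$ with exactly one endpoint in the cluster. That endpoint is a \textit{cut site}. Because $|\xi|\le1$, the value of $\phi$ at a cut site equals the level. Let $X_m$ be the number of $C'\in\mathcal F$ that satisfy $n\le H(C')<2n$ and have a cut site in $B(0,m)$. Their roots lie in $B(0,m+2n)$, so $X_m$ is polynomially bounded for $m\le n$.

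\begin{lemma}\label{lem:cut}
For $1\le m\le n/8$, we have $\EE[X_m1_\G\mid\T]\lesssim m\,n^{-1/2}$.
\end{lemma}

\pf
We may assume (G1). Let $V$ be the set of sites at tree distance $n/4$ from $0$ that lie on an $(n/2)$-step tree path starting at $0$. Choose one such path for each site of $V$. The endpoints of these paths are at mutual distance at least $n/2$ and lie in $Q(0,\lambda n^{4/5})$. By Eq.~\eqref{pack}, $|V|\lesssim1$.

Suppose that $\G$ occurs and that $C'$ is counted by $X_m$, with cut site $u\in B(0,m)$ and level $k$. Put $a=\lceil\lambda\sqrt m\,\rceil$. By (G2), $|k|=|\phi(u)|\le a$. Since $C'$ contains two sites at distance $n$, it contains a site $y$ with $d(0,y)\ge n/2$. Let $w\in V$ be the site of $[0,y]$ at distance $n/4$ from $0$.

We have $[0,y]\subset[0,u]\cup[u,y]$, with $[0,u]\subset B(0,m)$ and $[u,y]\subset C'$. It follows that $w\in C'$ and that $\phi\ge-a$ on $[0,w]$. The pair $(w,k)$ determines $C'$. Therefore
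\[
X_m1_\G\le(2a+1)\sum_{w\in V}1\{\phi\ge-a\text{ on }[0,w]\},
\]
and Eq.~\eqref{pers} finishes the proof. \epf

\begin{lemma}\label{lem:mom}
$\EE[l^{3/2};E_n]\lesssim n^{2/5}$.
\end{lemma}

\pf
Each edge of $\Gamma$ separates a pair of lattice neighbors $u\in C$ and $v\notin C$. For $m=1,2,4,\dots,n/16$, let $l_m$ count all such pairs with $m\le d(u,v)<2m$. Let $l_*$ count those with $d(u,v)\ge n/8$. Then $l\le l_*+\sum_ml_m$.

For a pair counted by $l_m$, the path $[u,v]$ contains a cut, so $B(u,2m)$ contains a cut site. By Eq.~\eqref{mt}, Lemma~\ref{lem:cut} and Eq.~\eqref{tails},
\begin{align}
\EE[l_m;E_n]&\le c\sum_{|v|=1}\EE[X_{2m};\,d(0,v)\ge m]\nonumber\\
&\lesssim m^{2/5}n^{-1/2}.\label{lm}
\end{align}
On $E_n\cap\G$, the cloud lies in a box of radius $\lesssim n^{4/5}$. Lemma~\ref{lem:count}(c) then gives $l_m\lesssim n^{8/5}m^{-3/5}$ and $l_*\lesssim n$. Consequently,
\begin{align*}
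\EE[l_m^{3/2};E_n]&\lesssim(n^{8/5}m^{-3/5})^{1/2}\,m^{2/5}n^{-1/2}\\
&=n^{3/10}m^{1/10}\le n^{2/5},\\
\EE[l_*^{3/2};E_n]&\lesssim n^{3/2}\PP(E_n)\lesssim n^{2/5}.
\end{align*}
There are $O(\log n)$ classes, so the lemma follows. \epf

Every edge of $\Gamma$ either crosses a cut or belongs to $\T^*$. At least one crosses a cut, because $\T^*$ has no cycle. Deleting these edges splits $\Gamma$ into paths of $\T^*$, which we call \textit{arcs}. Let $b_m$ be the number of edges of $\Gamma$ that do not lie in an arc of at least $m$ steps.

\begin{lemma}\label{lem:arc}
For every power of two $m\le n/8$,
\begin{gather}
\EE[b_m;E_n]\lesssim m^{2/5}n^{-1/2},\label{bm}\\
\PP(E_n,\ b_m=l)\lesssim n^{-11/10}(m/n)^{1/5}.\label{noarc}
\end{gather}
\end{lemma}

\pf
Choose a largest set of cut sites of $C$ at mutual tree distance greater than $2m$, and let $M$ be its size. Let $U$ be the set of sites within tree distance $m$ of some cut site. On $E_n\cap\G$, the balls of radius $m$ around the chosen sites are disjoint subsets of $U$, so $M\lesssim m^{-8/5}|U|$. By Eq.~\eqref{mt}, $\EE[|U|;E_n]=(2/\sigma^2)\EE X_m$. Lemma~\ref{lem:cut} gives
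\begin{equation}\label{M}
\EE[M;E_n\cap\G]\lesssim m^{-3/5}n^{-1/2}.
\end{equation}

Work on $E_n\cap\G$. Every cut site is within tree distance $2m$ of a chosen one. Every edge counted by $b_m$ crosses a cut, or is joined to such an edge by fewer than $m$ steps of $\T^*$. By (G1) for both trees, all these edges lie in the $M$ boxes of radius $4\lambda m^{4/5}$ around the chosen sites.

By Lemma~\ref{lem:count}(c), each box contains $\lesssim m$ edges that separate a pair with $d(u,v)\ge m$. Hence
\[
b_m\lesssim mM+\sum_{m'<m}l_{m'},
\]
where $m'$ runs over powers of two. Equations~\eqref{lm} and \eqref{M} give Eq.~\eqref{bm}.

If $b_m=l$, the boxes cover $\Gamma$. This loop is connected and has diameter $\gtrsim n^{4/5}$, so $M\gtrsim(n/m)^{4/5}$. Markov's inequality and Eq.~\eqref{M} give Eq.~\eqref{noarc}. \epf

\section{Proof of Theorem~\ref{thm2}}\label{app:proof}

Call the cloud \textit{$K$-regular} if the following hold, with $\Lambda=(\log H)^K$. Both $l$ and $r^{5/4}$, as well as $A^{5/8}$, lie in $[H/\Lambda,H\Lambda]$. At most $\Lambda$ arcs contain all but at most $l/\log H$ edges of $\Gamma$. Every $N$-step piece of an arc has diameter within a factor $\Lambda$ of $N^{4/5}$.

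\begin{lemma}\label{lem:reg}
For every $k>0$ there is a $K$ such that, for all large $x$,
\[
\PP(H\ge x,\ C\text{ is not $K$-regular})\le x^{-11/10}(\log x)^{-k}.
\]
\end{lemma}

\pf
Put $t=(\log n)^{K_1}$. Let $m$ and $\tilde m$ be the largest powers of two not exceeding $n/t$ and $n/t^6$. Consider the three events
\[
l>tn,\qquad b_m=l,\qquad b_{\tilde m}>n/t^2 .
\]
By Lemmas~\ref{lem:mom} and \ref{lem:arc} and Markov's inequality, their intersections with $E_n$ have probabilities $\lesssim n^{-11/10}$ times $t^{-3/2}$, $t^{-1/5}$ and $t^{-2/5}$, respectively. The implicit logarithms do not depend on $t$. For $K_1$ large, the sum of these probabilities and $\PP(\G^c)$ is at most $n^{-11/10}(\log n)^{-k-1}$.

Suppose that $E_n\cap\G$ occurs and none of the three events does. Some arc then has at least $m$ steps, so $n/(2t)\le l\le tn$. Lemma~\ref{lem:depth} gives $A\approx n^{8/5}$ and $r\lesssim n^{4/5}$.

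For a lower bound on $r$, apply Lemma~\ref{lem:count}(a) to this arc. For some $s\approx m^{4/5}$, at most $m/2$ of its edges have their midpoints within distance $s$ of the center of mass of $\Gamma$. Therefore $r^2\ge ms^2/(2l)\gtrsim n^{8/5}t^{-18/5}$.

There are at most $l/\tilde m\le2t^7$ arcs with at least $\tilde m$ steps. They miss only $b_{\tilde m}\le2l/t\le l/\log H$ edges. The diameters of their pieces are given by Lemma~\ref{lem:count}(a). So the cloud is $K$-regular for a suitable $K$. Summing over the powers of two $n>x/2$ proves the lemma. \epf

\textit{Part (i), lower bounds.} By Lemmas~\ref{lem:depth} and \ref{lem:reg} with $k$ large,
\[
\PP(H\ge x,\ C\text{ is $K$-regular})\gtrsim x^{-11/10}.
\]
On this event $l$, $r^{5/4}$ and $A^{5/8}$ are all $\gtrsim x$. This gives the three lower bounds.

\textit{Part (i), upper bounds.} Put $x_R=R^{5/4}/(\log R)^{20}$. By (U2), outside an event whose probability decays faster than every power of $R$, the ball $B(0,x_R)$ lies in $Q(0,R/(\log R)^6)$. In that case $H<x_R$ implies both $r<R$ and $A<R^2$. By Lemma~\ref{lem:depth},
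\[
\PP(r\ge R)+\PP(A\ge R^2)\lesssim x_R^{-11/10}\approx R^{-11/8}.
\]
For the length, sum Lemma~\ref{lem:mom} over the powers of two below $x$:
\[
\PP(l\ge x)\le\PP(H\ge x)+\frac{\EE[l^{3/2};H<x]}{x^{3/2}}\lesssim x^{-11/10}.
\]

\textit{Part (iii).} As just shown, $r\ge R$ implies $H\ge x_R$ outside a negligible event. Apply Lemma~\ref{lem:reg} at $x_R$ and divide by $\PP(r\ge R)\gtrsim R^{-11/8}$. For $k$ large and the corresponding $K$,
\begin{equation}\label{irr}
\PP(C\text{ is not $K$-regular}\mid r\ge R)\le(\log R)^{-2}.
\end{equation}
A large regular cloud has $r\le H\le r^2$. This proves (iii), after increasing $K$.

\textit{Part (ii).} Put $\Delta=|\log l-\frac54\log r|$. For a large regular cloud, $\Delta\le2K\log\log H\le c\log\log r$. Every loop of $l$ distinct edges has $c\sqrt l\le r\le l$, so $\Delta\le c\log r$ for every large cloud. Part (i) implies $\EE[(\log r)^2\mid r\ge R]=O((\log R)^2)$.

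By Jensen's inequality, the regular clouds contribute $O(\log\log R)$ to $\EE[\Delta\mid r\ge R]$. By the Cauchy--Schwarz inequality and Eq.~\eqref{irr}, the others contribute $O(1)$. \epf

\end{document}
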